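\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \A{\mathcal{A}}
\def \B{\mathcal{B}}
\def \L{\mathcal{L}}
\def \Q{\mathcal{Q}}
\def \I{\mathcal{I}}
\def \T{\mathcal{T}}
\def \la{\lambda}
\def \Dg{\mathfrak{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\am}{am}

\begin{document}

\title[Distinct Eigenvalues and Spectral Gaps]{Distinct Eigenvalues and Spectral Gaps of Nonnegative Tensors and Connected Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 15A18, 05C65; Secondary 15A69, 13P15, 05C50}

\keywords{Tensor, hypergraph, distinct eigenvalues, generalized trace, stabilizing index, spectral gap}

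\begin{abstract}
A connected graph of arbitrarily large order can have just two distinct eigenvalues.
We prove that for $m \ge 3$ the adjacency tensor of every connected $m$-uniform hypergraph on $n$ vertices has at least $c_m n/\log n$ distinct eigenvalues.
This is optimal up to the logarithm, and the bound is linear when the degrees are bounded.
Hence a family of $m$-uniform hypergraphs has boundedly many distinct eigenvalues if and only if its components have bounded order.
The proof combines a congruence for generalized traces with the group structure on the eigenvectors of the spectral radius.
The group also shows that connectedness is determined by the spectrum.
For odd $m$ we prove further that every symmetric weakly irreducible nonnegative tensor of order $m$, dimension $n>3m$ and spectral radius $\rho$ has another $H$-eigenvalue within $2(m-1)\rho/(n-3m)$ of $\rho$.
The constant $2(m-1)$ is best possible. For $m=3$ we find the largest relative gap exactly, and it is attained by the complete hypergraph.
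\end{abstract}

\maketitle

\section{Introduction}
Let $\A=(a_{i_1 \ldots i_m})$ be a tensor of order $m$ and dimension $n$, with indices in $[n]=\{1,\ldots,n\}$.
Its eigenvalues, in the sense of Lim \cite{Lim} and Qi \cite{Qi}, are the roots of a characteristic polynomial of degree $n(m-1)^{n-1}$.
We write $\rho(\A)$ for their largest modulus, $\am(\la)$ for the multiplicity of the root $\la$, and $q(\A)$ for the number of distinct roots.
Following Cooper and Dutle \cite{CD}, the spectrum of a uniform hypergraph is that of its adjacency tensor.

For $m=2$, much of spectral graph theory concerns connected graphs whose spectra are as simple as possible.
Complete graphs have two distinct eigenvalues, strongly regular graphs have three, and distance-regular graphs of diameter $k$ have $k+1$.
Expanders have a large gap between the two largest eigenvalues.
We refer to \cite{BH} for these topics.
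Do such families exist when $m \ge 3$?
That is, can a large connected hypergraph have few distinct eigenvalues, and can its spectral radius be well separated from its other eigenvalues?

The eigenvalues of maximum modulus are now well understood.
The Perron--Frobenius theorem was extended to nonnegative tensors by Chang, Pearson and Zhang \cite{CPZ}, Friedland, Gaubert and Han \cite{FGH}, and Yang and Yang \cite{YY}.
Fan, Huang, Bao, Zhuan-Sun and Li \cite{FHBZL} showed that for a weakly irreducible nonnegative tensor $\A$, the eigenvectors of $\rho(\A)$, taken up to scalars, form an abelian group.
Its order $s(\A)$ is now called the stabilizing index.
They proved that the exponent of this group divides $m$ when $\A$ is symmetric, and proposed to extract further structural information from $s(\A)$.
Fan \cite{Fan} proved that $\am(\rho(\A)) \ge s(\A)$ and conjectured equality for connected hypergraphs, and Zheng \cite{Zheng} proved this conjecture.

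Less is known about the remaining eigenvalues.
Do\u{g}an, Tsigaridas and Zafeirakopoulos \cite{DTZ} proved the Hu--Ye conjecture, which bounds every multiplicity from below.
Explicit computations show that complete $3$-uniform hypergraphs \cite{CD} and hyperstars \cite{BFWZ} have only $O(n)$ distinct eigenvalues, although their spectra have exponential size.
Bu, Chen and Shi \cite{BCS} studied the second largest modulus for power hypergraphs.
To our knowledge, no lower bound on the number of distinct eigenvalues that tends to infinity with $n$ was known for general connected hypergraphs.

\begin{definition}
A tensor $\A$ is called {\it integral} if each of the $n$ forms
\[
(\A x^{m-1})_i=\sum_{i_2,\ldots,i_m \in [n]} a_{i i_2 \ldots i_m}x_{i_2}\cdots x_{i_m}, \quad i \in [n],
\]
has integer coefficients.
\end{definition}

The adjacency, Laplacian and signless Laplacian tensors of a hypergraph are integral.
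Our main result (Theorem \ref{main}) is that every symmetric weakly irreducible nonnegative integral tensor of order $m \ge 3$ and dimension $n \ge 2$ satisfies
\begin{equation}\label{intro1}
q(\A) \ge \frac{n \log (m-1)}{\log\big(2(m-1)\rho(\A)\big)}.
\end{equation}
It follows that the least number of distinct eigenvalues of a connected $m$-uniform hypergraph on $n$ vertices lies between $c_m n/\log n$ and $C_m n$, for positive constants $c_m,C_m$ (Theorem \ref{order}).
In particular, only finitely many connected $m$-uniform hypergraphs have a given number of distinct eigenvalues.
So the first question has a negative answer for every $m \ge 3$.

The model for the proof is a theorem of Hoffman \cite{Hof}, which implies that a connected $k$-regular graph on $n$ vertices satisfies $n \mid \prod_{\la \ne k}(k-\la)$, the product being over distinct eigenvalues.
We show that the $j$-th power sum of the spectrum of an integral tensor is divisible by $(m-1)^{n-j}$.
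For a weakly irreducible nonnegative integral tensor with $q(\A) \le n$, this gives
\begin{equation}\label{intro2}
(m-1)^{n-q(\A)} \;\Big|\; s(\A)\prod_{\la \ne \rho(\A)}\big(\rho(\A)-\la\big).
\end{equation}
In the symmetric case, $s(\A)$ is prime to $m-1$ by the theorem of \cite{FHBZL}.
Thus the product has an exponentially large divisor unless $q(\A)$ is close to $n$, and this forces it to have many factors.
The same coprimality shows that a connected hypergraph is never cospectral with a disconnected one (Corollary \ref{conn}).

In the last part of the paper we answer the second question for odd $m$, with no integrality assumption.
A symmetric weakly irreducible nonnegative tensor of odd order $m$ and dimension $n>3m$ has an $H$-eigenvalue $\la$ with
\begin{equation}\label{intro3}
\left(1-\frac{2(m-1)}{n-3m}\right)\rho(\A) \le \la < \rho(\A).
\end{equation}
Theorem \ref{gap} gives a more precise bound, which is asymptotically sharp for each odd $m$ and exact for $m=3$.
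The second eigenvalue of Friedman and Wigderson \cite{FW}, studied also in \cite{LM}, is a different quantity: it is the norm of a centered tensor, and (\ref{intro3}) does not concern it.

\section{Preliminaries}
\subsection{Notions}
Throughout the paper $m \ge 3$, $d:=m-1$, and logarithms are natural.
Except for direct summands and connected components, all tensors have dimension $n \ge 2$ and all hypergraphs have $n \ge 2$ vertices.

A number $\la \in \mathbb{C}$ is an {\it eigenvalue} of $\A$, with {\it eigenvector} $x \in \mathbb{C}^n \setminus \{0\}$, if
\[
\A x^{d}=\la x^{[d]}, \quad \mbox{where } x^{[d]}=(x_1^d,\ldots,x_n^d).
\]
An eigenvalue of a real tensor is an {\it $H$-eigenvalue} if it has a real eigenvector.
The identity tensor $\I$ is the diagonal tensor with $\I x^d=x^{[d]}$.
A tensor is {\it symmetric} if permuting the indices does not change its entries.
In that case the form $\A x^m=\sum_i x_i(\A x^d)_i$ has gradient $m \A x^d$.

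The digraph of $\A$ has an arc $(i,j)$ whenever $a_{i i_2 \ldots i_m} \ne 0$ for some $i_2,\ldots,i_m$ among which $j$ occurs.
We call $\A$ {\it weakly irreducible} if this digraph is strongly connected.
The {\it direct sum} $\A_1 \oplus \A_2$ has $\A_1$ and $\A_2$ as diagonal blocks and zeros elsewhere.
A symmetric tensor fails to be weakly irreducible exactly when it is a direct sum after a relabeling of the indices.

Let $G$ be an $m$-uniform hypergraph on the vertex set $[n]$, with maximum degree $\Delta$.
Its {\it adjacency tensor} $\A(G)$ is the symmetric tensor with
\[
(\A(G)x^d)_i=\sum_{e \in E(G),\, i \in e} \; \prod_{j \in e \setminus \{i\}} x_j.
\]
Its {\it Laplacian} and {\it signless Laplacian tensors} are $\L(G)=\mathcal{D}(G)-\A(G)$ and $\Q(G)=\mathcal{D}(G)+\A(G)$, where $\mathcal{D}(G)$ is the diagonal tensor of degrees.
The three tensors
\begin{equation}\label{three}
\A(G), \quad \Q(G), \quad \Delta\I-\L(G)
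\end{equation}
are symmetric, nonnegative and integral. They are weakly irreducible exactly when $G$ is connected.
Their row sums are at most $2\Delta$, and so are their spectral radii, as one sees from a coordinate of largest modulus in an eigenvector.
We write $q(G)=q(\A(G))$.

\subsection{Characteristic polynomial of tensors}
The determinant $\det \A$ is the resultant of the $n$ forms $\A x^d$.
It is a polynomial with integer coefficients in the coefficients of these forms, homogeneous of degree $nd^{n-1}$ and irreducible over $\mathbb{C}$.
It vanishes exactly when the forms have a nontrivial common zero, and $\det \I=1$; see \cite[Chapter 13]{GKZ}.
The {\it characteristic polynomial} $\varphi_\A(\la)=\det(\la \I-\A)$ is therefore monic of degree $nd^{n-1}$, and its roots are the eigenvalues.
If $\A$ is integral, then $\varphi_\A \in \mathbb{Z}[\la]$.
Its eigenvalues are then algebraic integers, and all their conjugates are eigenvalues too.

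\begin{lemma}[{\cite[Lemma 3.2]{CD}}]\label{sum}
If $\A_1$ and $\A_2$ have order $m$ and dimensions $n_1$ and $n_2$, then
\[
\varphi_{\A_1 \oplus \A_2}(\la)=\varphi_{\A_1}(\la)^{d^{n_2}}\varphi_{\A_2}(\la)^{d^{n_1}}.
\]
\end{lemma}

For an invertible matrix $D=\operatorname{diag}(z_1,\ldots,z_n)$, the tensor $D^{-d}\A D$ has entries $z_{i_1}^{-d}a_{i_1 \ldots i_m}z_{i_2}\cdots z_{i_m}$.

\begin{lemma}[\cite{Shao}]\label{similar}
The tensors $\A$ and $D^{-d}\A D$ have the same characteristic polynomial.
\end{lemma}

For $j \ge 1$ put
\[
\Tr_j(\A)=\sum_\la \am(\la)\la^j,
\]
where $\la$ runs over the distinct eigenvalues, and put $\Tr_0(\A)=nd^{n-1}$.
These power sums are the generalized traces of Morozov and Shakirov \cite{MS}; see \cite{HHLQ,SQH}.

\subsection{Perron--Frobenius theorem for nonnegative tensors}
Let $\Dg^{(0)}$ be the group of invertible diagonal matrices $D$ with first diagonal entry $1$ such that $D^{-d}\A D=\A$.

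\begin{theorem}\label{PF}
Let $\A$ be a weakly irreducible nonnegative tensor of order $m$.
\begin{enumerate}
\item {\em (\cite{FGH,YY})} The number $\rho(\A)$ is a positive eigenvalue and has a positive eigenvector $v$.

\item {\em (\cite{YY,FHBZL,FHB})} The group $\Dg^{(0)}$ is finite. Up to scalars, the eigenvectors of $\rho(\A)$ are exactly the $s(\A):=|\Dg^{(0)}|$ vectors $Dv$ with $D \in \Dg^{(0)}$.

\item {\em (\cite{FHBZL})} If $\A$ is symmetric, then $D^m=I$ for all $D \in \Dg^{(0)}$. Hence every prime factor of $s(\A)$ divides $m$.
\end{enumerate}
\end{theorem}

In the next lemma the inequality $\ge$ is due to Fan \cite{Fan}.
Equality was proved by Zheng \cite{Zheng} for adjacency tensors and for the zero eigenvalue of Laplacian tensors.
We need it for general tensors, so we include a short proof.
As in those papers, the point is that a Jacobian matrix is nonsingular.

\begin{lemma}\label{mult}
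If $\A$ is a weakly irreducible nonnegative tensor, then $\am(\rho(\A))=s(\A)$.
\end{lemma}

\begin{proof}
Let $\T$ be the complex vector space of $n$-tuples of forms of degree $d$ in $n$ variables, and identify a tensor $\B$ with the tuple $\B x^d$.
We first show that for all $\B$ in a dense subset of $\T$, every eigenvalue is simple and has a single eigenvector up to a scalar.

The polynomial $\det(\la \I-\B)$ in $(\la,\B)$ is irreducible, since it is obtained from the resultant by a linear change of variables.
It is monic in $\la$, so its discriminant with respect to $\la$ is a nonzero polynomial on $\T$.
Next, two distinct points of $\mathbb{P}^{n-1}$ impose $2n$ independent linear conditions on $\T$.
So the tuples with two distinct common zeros form a constructible set of dimension at most $2(n-1)+\dim \T-2n=\dim \T-2$.
The $\B$ for which some $\la\I-\B$ lies in this set form a set of dimension at most $\dim \T-1$.
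This proves the assertion.

Let $\rho=\rho(\A)$ and $F_i=(\A x^d)_i$, and normalize the positive eigenvector by $v_1=1$.
Consider the $n$ equations $\la x_i^d-F_i(x)=0$ in the $n$ unknowns $\la,x_2,\ldots,x_n$, with $x_1=1$.
Define a matrix $P$ by
\[
P_{ij}=\frac{v_j \,\partial_j F_i(v)}{d\rho v_i^d}.
\]
It is stochastic by Euler's identity, and irreducible because its digraph is that of $\A$.
Suppose that $(\mu,w)$, with $w_1=0$, lies in the kernel of the Jacobian at $(\rho,v)$.
With $z_i=w_i/v_i$, this means that
\[
z-Pz=-\frac{\mu}{d\rho}\,\mathbf{1}.
\]
Multiplying on the left by the stationary distribution of $P$ gives $\mu=0$.
Then $z$ is constant, and $z_1=0$ gives $z=0$.
So the Jacobian is nonsingular at $(\rho,v)$.
For $D \in \Dg^{(0)}$, the substitution $x \mapsto Dx$ only rescales the equations, so the Jacobian is nonsingular at each $(\rho,Dv)$.

Choose an open disc $U$ around $\rho$ whose closure contains no other eigenvalue of $\A$.
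By the implicit function theorem and the compactness of $\overline{U} \times \mathbb{P}^{n-1}$, every $\B$ close to $\A$ has exactly $s(\A)$ eigenpairs in $U \times \mathbb{P}^{n-1}$.
By the continuity of roots, $\varphi_\B$ has exactly $\am(\rho)$ roots in $U$, counted with multiplicity.
These two numbers agree when $\B$ is in the dense set above.
\end{proof}

Since $m$ and $m-1$ are coprime, Theorem \ref{PF}(3) gives the following.

\begin{coro}\label{coprime}
If $\A$ is a symmetric weakly irreducible nonnegative tensor of order $m$, then $\am(\rho(\A))$ is prime to $m-1$.
\end{coro}

\section{Distinct eigenvalues of integral tensors}
In this section we prove a congruence for generalized traces, turn it into a divisibility theorem for differences of eigenvalues, and deduce (\ref{intro1}).
Powers of $d$ are visible in the known trace and coefficient formulas \cite{MS,CD,SQH,CC}, where in general they multiply sums of fractions.
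We need a power that survives all denominators.

\begin{lemma}\label{trace}
Let $\A$ be an integral tensor of order $m$ and dimension $n$.
For $1 \le j \le n$, the trace $\Tr_j(\A)$ is an integer divisible by $d^{n-j}$.
\end{lemma}

\begin{proof}
Write $(\A x^d)_i=\sum_\alpha c_{i,\alpha}x^\alpha$, where $\alpha$ runs over the nonnegative integer vectors with sum $d$, and regard the $c_{i,\alpha}$ as variables.
By Newton's identities, $\Tr_j$ is a homogeneous polynomial of degree $j$ in these variables, with integer coefficients.
This holds in every dimension, including dimension one.
We show that each coefficient is divisible by $d^{n-j}$.

Let $M=c_{i_1,\alpha_1}\cdots c_{i_j,\alpha_j}$ be a monomial occurring in $\Tr_j$.
By Lemma \ref{similar}, $\Tr_j$ is invariant under the substitutions $c_{i,\alpha} \mapsto z_i^{-d}z^\alpha c_{i,\alpha}$, for all $z \in (\mathbb{C}\setminus\{0\})^n$.
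Hence
\[
\alpha_1+\cdots+\alpha_j=d(\mathbf{e}_{i_1}+\cdots+\mathbf{e}_{i_j}),
\]
where the $\mathbf{e}_i$ are the standard basis vectors.
So all of $\alpha_1,\ldots,\alpha_j$ are supported on the set $S=\{i_1,\ldots,i_j\}$, which has at most $j$ elements.

Now set $c_{i,\alpha}=0$ unless $i \in S$ and $\alpha$ is supported on $S$.
This does not change the coefficient of $M$.
The tensor becomes the direct sum of its principal subtensor $\A[S]$ and a zero tensor of dimension $n-|S|$.
By Lemma \ref{sum}, its $j$-th trace is $d^{n-|S|}\Tr_j(\A[S])$.
As $\Tr_j(\A[S])$ has integer coefficients, the coefficient of $M$ is divisible by $d^{n-|S|}$, and hence by $d^{n-j}$.
\end{proof}

In what follows, divisibility is understood in the ring of algebraic integers.

\begin{theorem}\label{hoffman}
Let $\A$ be an integral tensor of order $m$ and dimension $n$, and let $1 \le r \le t \le n$.
Let $\Lambda$ be a set of $r$ distinct eigenvalues such that every eigenvalue outside $\Lambda$ has multiplicity divisible by $d^t$.
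Then for each $\mu \in \Lambda$,
\[
d^{\,t-r} \;\Big|\; \am(\mu)\prod_{\la \in \Lambda \setminus \{\mu\}}(\mu-\la).
\]
\end{theorem}

\begin{proof}
The polynomial
\[
R(z)=\prod_{\la \in \Lambda \setminus \{\mu\}}(z-\la)=\sum_{j=0}^{r-1}b_jz^j
\]
has algebraic integers as coefficients.
Summing it over the spectrum gives
\[
\am(\mu)R(\mu)+\sum_{\la \notin \Lambda}\am(\la)R(\la)=\sum_{j=0}^{r-1}b_j\Tr_j(\A).
\]
The sum on the left is divisible by $d^t$ by hypothesis.
The right side is divisible by $d^{n-r}$, by Lemma \ref{trace} and because $\Tr_0(\A)=nd^{n-1}$.
So $d^{t-r}$ divides $\am(\mu)R(\mu)$.
\end{proof}

Taking $t=n$ and letting $\Lambda$ consist of all eigenvalues, we obtain (\ref{intro2}) from Lemma \ref{mult}.
For $1 \le t \le n$, let $q_t(\A)$ be the number of distinct eigenvalues whose multiplicity is not divisible by $d^t$.
Thus $q_1(\A) \le \cdots \le q_n(\A) \le q(\A)$.

\begin{lemma}\label{size}
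Let $\A$ be an integral tensor of order $m$ and dimension $n$ with $\rho=\rho(\A)>0$.
Then $\rho \ge 1$, and for every eigenvalue $\mu$ and every $t \in [n]$,
\[
d^t \le \gcd\big(\am(\mu),d^t\big)\,(2d\rho)^{q_t(\A)}.
\]
\end{lemma}

\begin{proof}
A nonzero algebraic integer has a conjugate of modulus at least $1$, because the product of its conjugates is a nonzero integer.
In particular $\rho \ge 1$.

Put $g=\gcd(\am(\mu),d^t)$ and $r=q_t(\A)$.
The inequality is clear if $g=d^t$ or $r \ge t$.
Otherwise $\mu$ belongs to the set $\Lambda$ of eigenvalues counted by $q_t(\A)$, and Theorem \ref{hoffman} applies.
Since $g$ is an integer combination of $\am(\mu)$ and $d^t$, the number
\[
\beta=\frac{g}{d^{\,t-r}}\prod_{\la \in \Lambda \setminus \{\mu\}}(\mu-\la)
\]
is an algebraic integer, and it is nonzero.
Every automorphism of $\overline{\mathbb{Q}}$ permutes the eigenvalues of $\A$.
So every conjugate of $\beta$ has modulus at most $g\,d^{\,r-t}(2\rho)^{r-1}$.
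This bound must be at least $1$, which gives $d^t \le g(2d\rho)^r$.
\end{proof}

We now arrive at the main result.

\begin{theorem}\label{main}
Let $\A$ be a symmetric weakly irreducible nonnegative integral tensor of order $m \ge 3$ and dimension $n \ge 2$. Then
\[
q(\A) \ge \frac{n \log (m-1)}{\log\big(2(m-1)\rho(\A)\big)}.
\]
More precisely, for every $t \in [n]$ there are at least $t\log(m-1)/\log(2(m-1)\rho(\A))$ distinct eigenvalues whose multiplicity is not divisible by $(m-1)^t$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{size} with $\mu=\rho(\A)$.
The greatest common divisor is $1$ by Corollary \ref{coprime}, so $d^t \le (2d\rho(\A))^{q_t(\A)}$.
Taking logarithms gives the second assertion, and the case $t=n$ gives the first.
\end{proof}

\begin{example}
Without symmetry, Lemmas \ref{mult} and \ref{size} still give
\[
\gcd\big(s(\A),d^n\big) \ge d^n\,(2d\rho(\A))^{-q(\A)}
\]
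for weakly irreducible nonnegative integral tensors.
So few eigenvalues force a large stabilizing index, and this does occur.
Let $(\A x^d)_i=x_1^d+\cdots+x_n^d$ for all $i$.
Then $x$ is an eigenvector of $\A$ exactly when $x^{[d]}$ is an eigenvector of the all-ones matrix.
The only eigenvalues are $0$ and $n$, and $s(\A)=d^{n-1}$.
\end{example}

\begin{example}
Symmetry and weak irreducibility alone do not force many eigenvalues either.
Identify $\mathbb{C}^n$ with the space of polynomials $x(z)$ of degree less than $n$.
Let $f_0(x)$ and $f_1(x)$ be the coefficients of $z^{n-1}$ and $z^{2n-1}$ in $x(z)^3$.
For $\sigma \ne 0$,
\[
f_0(x)+\sigma f_1(x)=\frac{1}{n}\sum_{\tau^n=\sigma}\tau^{1-n}x(\tau)^3.
\]
This is a sum of cubes of $n$ independent linear forms, so its gradient vanishes only at the origin.
Choose coordinates $y$ in which $f_0+f_1=\sum_i y_i^3$, and let $\A$ be the complex symmetric tensor with $\A y^3=f_1$.
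As $(\la\I-\A)y^3=\la f_0+(\la-1)f_1$, every eigenvalue of $\A$ is $0$ or $1$.

Suppose that $\A$ is a direct sum, and let $E$ be the projection onto one block.
The trilinear forms of $f_0+f_1$ and $f_1$, and hence that of $f_0$, satisfy $T(Ex,x',x'')=T(x,Ex',x'')$.
For $f_0$ this says that $(Ex)x'=x(Ex')$ in the ring $\mathbb{C}[z]/(z^n)$.
So $E$ is multiplication by the idempotent $E(1)$.
This ring has no idempotents other than $0$ and $1$, a contradiction.
Thus $\A$ is weakly irreducible.
\end{example}

\section{Hypergraphs with few distinct eigenvalues}
In this section we apply the preceding results to hypergraphs.
We begin with a consequence of Corollary \ref{coprime} that fails for graphs, where the star $K_{1,4}$ is cospectral with the disjoint union of $C_4$ and a vertex.

\begin{coro}\label{conn}
Let $G$ be an $m$-uniform hypergraph with $m \ge 3$.
Then $G$ is connected if and only if $\varphi_{\A(G)}$ is not the $(m-1)$-th power of a polynomial.
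The same holds with $\L(G)$ or $\Q(G)$ in place of $\A(G)$.
\end{coro}

\begin{proof}
If $G$ is disconnected, then every multiplicity is divisible by $d$ by Lemma \ref{sum}.
If $G$ is connected, then each tensor in (\ref{three}) has a multiplicity prime to $d$ by Corollary \ref{coprime}.
Finally, $\la \mapsto \Delta-\la$ maps the spectrum of $\Delta\I-\L(G)$ onto that of $\L(G)$ and preserves multiplicities.
\end{proof}

\begin{theorem}\label{hyper}
Let $G$ be a connected $m$-uniform hypergraph on $n$ vertices with maximum degree $\Delta$, where $m \ge 3$.
Then for each $\B \in \{\A(G),\L(G),\Q(G)\}$,
\[
q(\B) \ge \frac{n\log(m-1)}{\log\big(4(m-1)\Delta\big)} \ge \frac{\log(m-1)}{m}\cdot\frac{n}{\log n}.
\]
\end{theorem}

\begin{proof}
The first inequality is Theorem \ref{main} for the tensors in (\ref{three}), whose spectral radii are at most $2\Delta$.
For the second we need $4d\Delta \le n^m$.
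If $n \ge 4$, this follows from $d\Delta \le d\binom{n-1}{d} \le n^d$.
Otherwise $n=m=3$ and $4d\Delta=8$.
\end{proof}

\begin{coro}\label{finite}
Let $m \ge 3$ and $K=m/\log(m-1)$.
If an $m$-uniform hypergraph has at most $q$ distinct eigenvalues, then each of its components has at most $2Kq\log(Kq)$ vertices.
Consequently the following hold.
\begin{enumerate}
\item Up to isomorphism, only finitely many connected $m$-uniform hypergraphs have at most $q$ distinct eigenvalues.

\item The number of distinct eigenvalues is bounded on a family of $m$-uniform hypergraphs if and only if the orders of their components are bounded.
\end{enumerate}
\end{coro}

\begin{proof}
By Lemma \ref{sum}, the set of eigenvalues of a hypergraph is the union of those of its components.
So a component with $n \ge 2$ vertices satisfies $\sqrt{n} \le n/\log n \le Kq$ by Theorem \ref{hyper}.
Hence $n \le Kq\log n \le 2Kq\log(Kq)$.
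This gives the bound, assertion (1), and one direction of (2).
The other direction holds because there are finitely many hypergraphs of each order.
\end{proof}

Next we show that Theorem \ref{hyper} is optimal up to the logarithm.
When $n \equiv 1 \pmod{m-1}$ this follows from the spectrum of the hyperstar \cite{BFWZ}.
A small modification covers every $n$.

\begin{theorem}\label{order}
For each $m \ge 3$ there are constants $c_m,C_m>0$ such that for all $n \ge m$,
\[
c_m\frac{n}{\log n} \le \min_G q(G) \le C_m n,
\]
where $G$ runs over the connected $m$-uniform hypergraphs on $n$ vertices.
\end{theorem}

\begin{proof}
Only the upper bound remains.
Write $n=h+td$ with $m \le h \le 2m-2$ and $t \ge 0$.
Let $H$ be the complete $m$-uniform hypergraph on $[h]$.
Form $G$ by adding $t$ edges, each consisting of the vertex $1$ and $d$ new vertices.
Let $x$ be an eigenvector of $G$ with eigenvalue $\la \ne 0$.

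Let $y_1,\ldots,y_d$ be the entries of $x$ at the new vertices of one added edge, and put $Y=y_1\cdots y_d$.
The eigenvalue equations give $\la y_i^m=x_1Y$ for each $i$.
Multiplying them gives $\la^dY^m=x_1^dY^d$, so $Y=0$ or $Y=\la^{-d}x_1^d$.
Since $Y$ is the contribution of this edge to the equation at the vertex $1$, the restriction $x'$ of $x$ to $[h]$ satisfies
\[
\big(\la^m\I-\la^d\A(H)-j\mathcal{E}\big)(x')^d=0
\]
for some $j \in \{0,1,\ldots,t\}$.
Here $\mathcal{E}$ has entry $1$ at $(1,\ldots,1)$ and zeros elsewhere.
Also $x' \ne 0$, because $x_1=0$ forces all entries at new vertices to vanish.
So $\la$ is a root of one of $t+1$ monic polynomials of degree $mhd^{h-1}$.
Hence $q(G) \le 1+(t+1)mhd^{h-1} \le C_mn$.
\end{proof}

\section{Spectral gap of tensors of odd order}
In this section $m \ge 3$ is odd, and the entries are arbitrary nonnegative real numbers.
We find an eigenvalue near the spectral radius by a mountain pass argument (compare \cite{AR}), along a path that changes the sign of the smallest entry of the positive eigenvector.

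Put
\[
h(u)=u^m-mu+m-1.
\]
This function increases on $(-\infty,-1]$ and decreases on $[-1,1]$.
Moreover $h(1)=0$, $h(-1)=2(m-1)$ and $h(-2)=3m-1-2^m \le 0$.
So $h(-b)=0$ for a unique $b \in (1,2]$, and $0 \le h \le 2(m-1)$ on $[-b,1]$.
Let $n>3m$.
Since $1+b^m=m(1+b) \le 3m$, we have
\begin{equation}\label{denom}
n-1+u^m \ge n-3m>0 \quad \mbox{for } -b \le u \le 1.
\end{equation}
Define
\[
\theta_{m,n}=1-\max_{-b \le u \le 1}\frac{h(u)}{n-1+u^m}.
\]
By (\ref{denom}),
\[
\theta_{m,n} \ge 1-\frac{2(m-1)}{n-3m}.
\]

\begin{lemma}\label{elem}
If $-b \le u \le 1$ and $j \in [m]$, then $1-u^j \le j(1-u)$.
\end{lemma}

\begin{proof}
For $|u| \le 1$, use $1-u^j=(1-u)(1+u+\cdots+u^{j-1})$.
Let $u=-r$ with $1 \le r \le b$.
The function $\xi \mapsto 1+r^\xi-\xi(1+r)$ is convex, vanishes at $\xi=1$, and equals $-h(u) \le 0$ at $\xi=m$.
So it is nonpositive on $[1,m]$, and $1-u^j \le 1+r^j \le j(1-u)$.
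\end{proof}

\begin{theorem}\label{gap}
Let $\A$ be a symmetric weakly irreducible nonnegative tensor of odd order $m \ge 3$ and dimension $n>3m$.
Then $\A$ has an $H$-eigenvalue $\la$ with
\[
\theta_{m,n}\,\rho(\A) \le \la<\rho(\A).
\]
\end{theorem}

\begin{proof}
Scale $\A$ so that $\rho(\A)=1$, and put
\[
a(x)=\A x^m, \quad p(x)=\sum_{i=1}^n x_i^m, \quad f_\la=a-\la p.
\]
The $H$-eigenvalues are the real $\la$ for which $\nabla f_\la$ vanishes at a nonzero real point.
Normalize the positive eigenvector $v$ by $p(v)=1$, so that $a(v)=1$.

We first construct the path.
Choose $i$ with $\omega:=v_i^m \le 1/n$, and let $x(u)$ be obtained from $v$ by multiplying its $i$-th entry by $u$.
Write $a(x(u))=\sum_{j=0}^m a_ju^j$. Then
\[
a_j \ge 0, \quad \sum_j a_j=1, \quad \sum_j ja_j=v_i\,\partial_i a(v)=m\omega.
\]
Let $-b \le u \le 1$.
By (\ref{denom}),
\[
p(x(u))=1-\omega+\omega u^m \ge \omega(n-1+u^m)>0.
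\]
By Lemma \ref{elem},
\[
\begin{split}
p(x(u))-a(x(u))&=\omega(u^m-1)+\sum_{j=1}^m a_j(1-u^j)\\
&\le \omega(u^m-1)+m\omega(1-u)=\omega h(u).
\end{split}
\]
Therefore $a/p \ge \theta_{m,n}$ along the whole path, and $a/p \ge 1$ at its ends $v=x(1)$ and $y:=x(-b)$.

Let $\mathbb{S}$ be the unit sphere of $\mathbb{R}^n$, and let $\hat v,\hat y \in \mathbb{S}$ be the radial projections of $v,y$.
They are distinct, and for every $\la<1$ both lie in
\[
U_\la=\{x \in \mathbb{S}: f_\la(x)>0\}.
\]
Let $J$ be the set of $\la<1$ for which $\hat v$ and $\hat y$ are joined by a path in $U_\la$.
The set $J$ is open, and the projection of the path above shows that it contains every $\la<\theta_{m,n}$.
So $\la_*:=\sup J \ge \theta_{m,n}$.

Next we show that $\la_*<1$.
Both $f_1$ and its gradient vanish at $v$.
Define
\[
M_{jk}=\sum_{i_3,\ldots,i_m}a_{jki_3\ldots i_m}v_{i_3}\cdots v_{i_m}.
\]
The matrix $M$ is symmetric, nonnegative and irreducible, and $Mv=v^{[m-1]}$.
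The Hessian form of $-f_1$ at $v$, divided by $m(m-1)$, is
\[
\sum_j v_j^{m-2}w_j^2-\sum_{j,k}M_{jk}w_jw_k=\frac12\sum_{j,k}M_{jk}v_jv_k\left(\frac{w_j}{v_j}-\frac{w_k}{v_k}\right)^2.
\]
It is positive unless $w \in \mathbb{R}v$.
So the restriction of $f_1$ to $\mathbb{S}$ has a strict local maximum at $\hat v$, with value $0$.
Take a small closed cap around $\hat v$ that does not contain $\hat y$ and on whose boundary $f_1<0$.
For $\la$ close to $1$ we still have $f_\la<0$ on this boundary, so $\la \notin J$.
Thus $\la_*<1$, and $\la_* \notin J$ because $J$ is open.

Suppose that $\la_*$ is not an $H$-eigenvalue.
By Euler's identity, $\nabla f_{\la_*}$ is tangent to $\mathbb{S}$ at every zero of $f_{\la_*}$ on $\mathbb{S}$, and by assumption it is nonzero there.
Hence
\[
X=\{x \in \mathbb{S}: f_{\la_*}(x) \ge 0\}
\]
is a compact manifold with boundary, whose interior is $U_{\la_*}$.
It has finitely many components, each compact and with path-connected interior.
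Since $\la_* \notin J$, the points $\hat v$ and $\hat y$ lie in different components.
So $X$ is covered by two disjoint open sets $O_1 \ni \hat v$ and $O_2 \ni \hat y$.
On the compact set $\mathbb{S}\setminus(O_1 \cup O_2)$ we have $f_{\la_*}<0$, and hence $f_\la<0$ for all $\la$ near $\la_*$.
No such $\la$ belongs to $J$, which contradicts $\la_*=\sup J$.
\end{proof}

\begin{remark}
Theorem \ref{gap} applies to the three tensors in (\ref{three}).
The tensor $\Delta\I-\L(G)$ has all row sums equal to $\Delta$, so its spectral radius is $\Delta$.
Hence, for odd $m$, the Laplacian of a connected $m$-uniform hypergraph on $n>3m$ vertices has a positive $H$-eigenvalue at most $2(m-1)\Delta/(n-3m)$, whatever the expansion of the hypergraph may be.
\end{remark}

\begin{example}\label{ones}
Let $\A$ be the all-ones tensor, so that $\rho(\A)=n^{m-1}$.
Its eigenvalue equations are $\la x_i^{m-1}=(x_1+\cdots+x_n)^{m-1}$.
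If $m$ is odd and $\la \ne 0$, then the entries of a real eigenvector are equal up to sign.
So the second largest $H$-eigenvalue is
\[
(n-2)^{m-1}=\left(1-\frac{2(m-1)}{n}+O(n^{-2})\right)\rho(\A),
\]
and the constant $2(m-1)$ in (\ref{intro3}) cannot be lowered.
If $m$ is even, the only $H$-eigenvalues are $0$ and $n^{m-1}$.
So a bound of the form (\ref{intro3}) for $H$-eigenvalues requires odd order.
\end{example}

For order three, Theorem \ref{gap} is exact in every dimension to which it applies.

\begin{theorem}\label{exact}
Let $n \ge 10$.
Among the symmetric weakly irreducible nonnegative tensors of order $3$ and dimension $n$, the minimum ratio of the second largest distinct $H$-eigenvalue to the spectral radius is
\[
\theta_{3,n}=\frac14\left(1+\sqrt{\frac{n-9}{n-1}}\right)^2.
\]
It is attained by the adjacency tensor of the complete $3$-uniform hypergraph.
\end{theorem}

\begin{proof}
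For $m=3$ we have $b=2$, and $\theta_{3,n}$ is the minimum of $(n-3+3u)/(n-1+u^3)$ on $[-2,1]$.
This function equals $1$ at both ends and is smaller inside.
Its critical points satisfy
\begin{equation}\label{crit}
u^2(n-3+2u)=n-1,
\end{equation}
that is, $(u-1)\big(2u^2+(n-1)u+n-1\big)=0$, and its value at a critical point is $u^{-2}$.
The quadratic factor has one root $c \in [-3/2,-1)$ and one root less than $-2$.
So $\theta_{3,n}=c^{-2}$, and solving the quadratic gives the stated formula.

The complete $3$-uniform hypergraph has spectral radius $\rho=\binom{n-1}{2}$.
By (\ref{crit}),
\begin{equation}\label{lower}
\theta_{3,n}\rho=\tfrac12(n-2)(n-3+2c) \ge \tfrac12(n-2)(n-6)>1.
\end{equation}
By Theorem \ref{gap}, it remains to show that each of its $H$-eigenvalues $\la$ with $1<\la<\rho$ is at most $\theta_{3,n}\rho$.
As in \cite{CD}, write the eigenvalue equations as
\[
(\la-1)x_i^2+\sigma_1x_i-\sigma_2=0, \quad i \in [n],
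\]
where $\sigma_1,\sigma_2$ are the first two elementary symmetric functions of the real eigenvector $x$.
Since $\la \ne \rho$, the vector $x$ is not constant.
So it takes two values $\alpha$ and $\beta$, say $t$ and $t'=n-t$ times, with $1 \le t \le t'$.
Vieta's formulas give
\[
(\la-1)(\alpha+\beta)=-t\alpha-t'\beta, \quad (\la-1)\alpha\beta=-\sigma_2.
\]
By the first formula we may take $\beta=1$ and $\alpha=-r$, where
\[
r=\frac{\la-1+t'}{\la-1+t} \in [1,t'/t].
\]
The second formula then reads
\[
\la-1=\binom{t}{2}r+\binom{t'}{2}r^{-1}-tt'.
\]
The right side is nonincreasing in $r$ on $[1,t'/t]$, because $\binom{t}{2}/t^2 \le \binom{t'}{2}/(t')^2$.
Evaluating it at $r=1$ gives $\la-1 \le \big((t'-t)^2-n\big)/2$.
If $t \ge 2$, then $\la \le (n-3)(n-6)/2$, which is less than $\theta_{3,n}\rho$ by (\ref{lower}).
If $t=1$, the eigenvalue equations are $\la\alpha^2=\rho$ and $\la=(n-2)(n-3+2\alpha)/2$.
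So $\alpha$ is a negative root of (\ref{crit}), and $\la=\rho/\alpha^2 \le \rho/c^2=\theta_{3,n}\rho$.
\end{proof}

\section{Conclusions}
The stabilizing index is defined by the eigenvectors of a single eigenvalue, but it constrains the whole spectrum.
For a symmetric weakly irreducible nonnegative tensor its prime factors divide $m$, while the low traces of an integral tensor are divisible by high powers of $m-1$.
Both can hold only if there are many distinct eigenvalues.
Thus, for $m \ge 3$, no infinite family of connected $m$-uniform hypergraphs has a bounded number of distinct eigenvalues, as strongly regular graphs do.
For odd $m$, no infinite family has a relative spectral gap bounded away from zero either.

Two problems are left open.
First, we have not removed the logarithm from Theorem \ref{order}.
We expect that $q(\A) \ge c_mn$ for all symmetric weakly irreducible nonnegative tensors, including those with arbitrary real entries, to which Lemma \ref{size} does not apply.
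Second, for even $m$, Example \ref{ones} rules out a second $H$-eigenvalue near $\rho(\A)$ in general.
We do not know whether there is always another complex eigenvalue within $O(\rho(\A)/n)$ of $\rho(\A)$.

\end{document}
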